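\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb,amsmath}

\title{Hessenberg varieties which are not Mori dream spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\Eff}{\overline{\operatorname{Eff}}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\tr}{tr}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{introthm}{Theorem}
\newtheorem{introcor}[introthm]{Corollary}
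\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}

\begin{document}

\begin{abstract}
We construct a connected regular semisimple Hessenberg variety of type $E_8$ whose pseudo-effective cone is not polyhedral. Hence its Cox ring is not finitely generated, and its global Okounkov body is not polyhedral for any flag. The cone remains non-polyhedral if the semisimple element is replaced by any regular element.

The same method gives an irreducible component of a Springer fibre whose normalization does not have a finitely generated Cox ring.
\end{abstract}

\maketitle

\section*{Introduction}

Hessenberg varieties were defined for arbitrary semisimple groups by De Mari, Procesi and Shayman (\cite{DPS}). Let $G$ be a simply connected semisimple group with Borel subgroup $B$, and let $\fb\subseteq\fg$ be the Lie algebras. A \emph{Hessenberg space} is a $B$-submodule $H\subseteq\fg$ containing $\fb$. Together with an element $s\in\fg$ it defines
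\[
X(s,H):=\{gB\in G/B \mid \Ad(g^{-1})s\in H\}.
\]
If $s$ is regular semisimple, then $X(s,H)$ is smooth of dimension $\dim H/\fb$, and it is connected as soon as $H$ contains the negative simple root spaces. The smallest such $H$ gives the toric variety of the Weyl chambers, and the largest gives $G/B$.

Both extreme cases are Mori dream spaces in the sense of Hu and Keel (\cite{HK}): the sections of all their line bundles form a finitely generated ring, the Cox ring. One would like to know whether this holds for every $H$. It would mean that all linear series on $X(s,H)$ are governed by finitely many rational polyhedral cones. The problem also bears on the study of Okounkov bodies of Hessenberg varieties (cf.\ \cite{ADGH}), since a global Okounkov body can only be polyhedral if the pseudo-effective cone is.

The results we know of are all positive. Abe, Fujita and Zeng (\cite{AFZ}) classified the weak Fano regular semisimple Hessenberg varieties of type $A$, and deduced that these are Mori dream spaces. Brosnan, Hong and Lee (\cite{BHL}) showed, in every type, that a regular semisimple Lusztig variety has a resolution with a simple normal crossing anticanonical divisor supporting an ample divisor. Such a resolution is log Fano, so its Cox ring is finitely generated by \cite{BCHM}. This settles the problem in type $A$, where regular semisimple Hessenberg varieties are Lusztig varieties. In other types, the same paper realizes some Hessenberg varieties as degenerations of Lusztig varieties, and the problem is left open.

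We show that the answer is negative. Let $G$ be of type $E_8$, with simple roots $\alpha_i$ and fundamental weights $\varpi_i$ in Bourbaki's numbering. Let $H$ be the sum of $\fb$ and the root spaces $\fg_{-\beta}$, where $\beta$ is a positive root of height at most six or one of the three roots
\begin{equation}\label{E: roots}
\begin{gathered}
\alpha_1+\alpha_2+\dots+\alpha_7,\qquad \alpha_1+\alpha_3+\alpha_4+\dots+\alpha_8,\\
\alpha_2+\alpha_3+2\alpha_4+\alpha_5+\alpha_6+\alpha_7 .
\end{gathered}
\end{equation}
We write $\cL_\lambda$ for the line bundle on $G/B$ attached to a weight $\lambda$, with the convention that dominant weights give globally generated bundles.

\begin{introthm}\label{T: main}
For every regular element $s\in\fg$, the pseudo-effective cone of the irreducible $46$-dimensional variety $X=X(s,H)$ is not polyhedral, and the ring $\bigoplus_\lambda H^0(X,\cL_\lambda)$, with $\lambda$ running over all weights, is not finitely generated. In particular, a connected regular semisimple Hessenberg variety need not be a Mori dream space.
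\end{introthm}

\begin{introcor}\label{C: ok}
There is no admissible flag on $X(s,H)$ whose global Okounkov body is a polyhedral cone.
\end{introcor}

The cause is a fibration by curves. Let $Q\supseteq B$ be the parabolic subgroup whose Levi factor has simple roots $\alpha_1,\alpha_2,\alpha_3,\alpha_4,\alpha_8$.

\begin{introthm}\label{T: fib}
Let $s$ be regular, and let $Y$ be the image of $X(s,H)$ in $G/Q$. The general fibre of $X(s,H)\to Y$ is a smooth curve of genus two. On a very general fibre, $\cL_{\varpi_1-\varpi_2}$ has degree zero and infinite order.
\end{introthm}

Line bundles of degree zero and infinite order have been used to obstruct finite generation since Zariski (\cite{Za}), and Totaro (\cite{To}) used fibrations of positive Mordell--Weil rank for this purpose. Our task is to find such a fibration on a Hessenberg variety. It comes from the prehomogeneous space of quadruples of alternating forms in five variables.

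The same space controls the Springer fibre of the nilpotent orbit $E_8(a_7)$, and this leads to a second result. It contrasts with the good behaviour of components in the two-column case of types $A$ and $D$, studied by Perrin and Smirnov (\cite{PS}).

\begin{introthm}\label{T: springer}
The Springer fibre of a nilpotent element of type $E_8(a_7)$ has an irreducible component whose normalization does not have a finitely generated Cox ring.
\end{introthm}

Section \ref{s: cox} contains the criterion for non-finite generation that we use. In Section \ref{s: hess} we describe the fibres of $X(s,H)\to Y$ by linear algebra, and in Section \ref{s: forms} we compute them. The theorems above are deduced in Section \ref{s: appl}.

The ground field is $\C$. Closed subsets carry their reduced structure, and \emph{very general} means outside a countable union of proper closed subsets.

\section{Cox rings and effective cones}\label{s: cox}

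Let $X$ be an irreducible projective variety. We denote by $\Eff(X)\subseteq N^1(X)_\R$ its pseudo-effective cone, the closure of the cone of big classes. For a finitely generated free abelian group $\Lambda$ of Cartier divisors, put
\[
R(X,\Lambda):=\bigoplus_{E\in\Lambda}H^0(X,\cO_X(E)).
\]
We use the same notation for line bundles and, if $X$ is normal, for Weil divisors. If $X$ is normal and has a finitely generated Cox ring, then all these rings are finitely generated (see \cite[Chapter 1]{ADHL}).

The following criterion is a version of the Mordell--Weil obstruction mentioned in the introduction.

\begin{prop}\label{P: crit}
Let $f:X\to Y$ be a surjective morphism of irreducible projective varieties, with $\dim Y\geq1$, whose general fibre is a smooth irreducible curve. Suppose that $\Lambda$ contains an ample divisor $\Theta$, the pullback $A$ of an ample divisor on $Y$, and a divisor $D$ whose restriction to a very general fibre has degree zero and infinite order.
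\begin{enumerate}
\item[(i)] The ring $R(X,\Lambda)$ is not finitely generated.
\item[(ii)] If $X$ is rational, then $\Eff(X)$ is not polyhedral.
\end{enumerate}
\end{prop}

\begin{proof}
Let $K\subseteq\Lambda_\R$ be a polyhedral cone which contains $A$ and all big elements of $\Lambda$. We claim that
\begin{equation}\label{E: inK}
D+tA\in K\quad\text{for some integer } t.
\end{equation}
Suppose that $E\in\Lambda$ has positive degree on the general fibre. For $m\gg0$ the sheaf $f_*\cO_X(mE-\Theta)$ is nonzero, so $mE-\Theta+tA$ has a nonzero section for $t\gg0$. Thus $mE+tA$ is big, and $E\in K+\R A$. In particular $D+\frac1m\Theta\in K+\R A$ for all $m\geq1$. The cone $K+\R A$ is polyhedral, hence closed, so it contains $D$. This proves \eqref{E: inK}.

(i) If $R(X,\Lambda)$ is finitely generated, take for $K$ the cone spanned by the degrees of finitely many homogeneous generators. By \eqref{E: inK}, a positive multiple of $D+tA$ has a nonzero section. Its restriction to a general fibre trivializes a multiple of $D$, a contradiction.

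(ii) If $\Eff(X)$ is polyhedral, take for $K$ its preimage in $\Lambda_\R$. Then $E:=D+tA$ is pseudo-effective for some $t$, so there are effective $\Q$-divisors $E_m\sim_\Q E+\frac1m\Theta$ for all $m\geq 1$.

Let $U\subseteq Y$ be a smooth dense open subset over which $f$ is smooth with connected fibres. Let $Z\subseteq Y$ be a very general complete intersection curve of very ample divisors, and let $\Sigma$ be a smooth projective compactification of the surface $f^{-1}(Z\cap U)$ which maps to $X$. By the choice of $Z$, the image of $\Sigma$ lies in none of the $E_m$, so $E|_\Sigma$ is pseudo-effective. Moreover, $D$ has infinite order on the fibre $C$ over a very general point of $Z$.

Let $E|_\Sigma=E_++E_-$ be the Zariski decomposition. As $C$ is nef and $E\cdot C=0$, we have $E_+\cdot C=E_-\cdot C=0$. Hence $E_-$ is supported in fibres, and $E_+$ is numerically a rational multiple of $C$ by the Hodge index theorem. So a positive multiple of $D|_\Sigma$ is algebraically equivalent to a divisor supported in fibres. It follows that a positive multiple of $D|_C$ lies in the image of $\Pic^0(\Sigma)\to\Pic^0(C)$.

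We show that this image is zero, which gives the contradiction. The map $\pi_1(Z\cap U)\to\pi_1(U)$ is surjective by the Lefschetz theorem for smooth quasi-projective varieties (\cite[Part II]{GM}). Therefore the image of $H^1(\Sigma,\Q)\to H^1(C,\Q)$ consists of $\pi_1(U)$-invariant classes. By the global invariant cycle theorem (\cite[Th\'eor\`eme 4.1.1]{De}), every such class is the restriction of a class on a smooth compactification of $f^{-1}(U)$. This compactification is rational, so its first Betti number is zero.
\end{proof}

\section{Hessenberg varieties}\label{s: hess}

Let $s\in\fg$ be regular, and let $H$ be a Hessenberg space containing the negative simple root spaces. Then $X(s,H)$ is irreducible of dimension $\dim H/\fb$ and is paved by affine spaces. In particular it is rational. These facts are proved in \cite{DPS} for semisimple $s$, and by Precup (\cite{Pr13}, \cite{Pr18}) in general. It follows that the preimage of $X(s,H)$ in $G$,
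\[
\widetilde X:=\{g\in G\mid \Ad(g^{-1})s\in H\},
\]
is irreducible as well.

\begin{lemma}\label{L: dominant}
The morphism $\widetilde X\to H/\fb$, $g\mapsto\Ad(g^{-1})s+\fb$, is dominant.
\end{lemma}

\begin{proof}
Let $e_-\in H$ be a sum of nonzero root vectors, one for each negative simple root. By Kostant's theorem on the regular slice (\cite{Ko}), $s$ is conjugate to an element $x\in e_-+\fb$ with $[\fg,x]+\fb=\fg$. Thus the map $G\to\fg/\fb$, $g\mapsto\Ad(g^{-1})s+\fb$, is smooth at a point lying over $e_-+\fb$. Its image contains an open neighbourhood of $e_-+\fb$, and hence a dense open subset of $H/\fb$.
\end{proof}

\subsection{The Hessenberg space}
From now on $G$ is of type $E_8$. Let $\fg=\bigoplus_i\fg_i$ be the grading by the coefficient of $\alpha_5$. Let $L$ be the Levi subgroup with Lie algebra $\fg_0$, and put $B_L:=B\cap L$. The derived group of $L$ is $SL(V)\times SL(W)$, where $V$ has a basis $v_1,\dots,v_5$ with weights $\varepsilon_i$ and $W$ has a basis $w_1,\dots,w_4$ with weights $\eta_k$. We number the weights so that
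\begin{align*}
(\alpha_1,\alpha_3,\alpha_4,\alpha_2)&=(\varepsilon_1-\varepsilon_2,\ \varepsilon_2-\varepsilon_3,\ \varepsilon_3-\varepsilon_4,\ \varepsilon_4-\varepsilon_5),\\
(\alpha_8,\alpha_7,\alpha_6)&=(\eta_1-\eta_2,\ \eta_2-\eta_3,\ \eta_3-\eta_4).
\end{align*}
Then $B_L$ is the stabilizer of the flags $V_i=\langle v_1,\dots,v_i\rangle$ and $W_k=\langle w_1,\dots,w_k\rangle$.

The $L$-module $\fg_{-1}$ is irreducible of highest weight $-\alpha_5$. Since $\alpha_5$ is adjacent exactly to $\alpha_4$ and $\alpha_6$, we get
\[
\fg_{-1}\cong{\textstyle\bigwedge^2}V^*\otimes W^*.
\]
We view $\varphi\in\fg_{-1}$ as a linear family of alternating forms $\varphi_w$ on $V$, indexed by $w\in W$. For $i<j$, the coordinate $\varphi_{w_k}(v_i,v_j)$ belongs to the root $-\beta_{ijk}$, where
\[
\beta_{ijk}=\alpha_5+(\varepsilon_i-\varepsilon_4)+(\varepsilon_j-\varepsilon_5)+(\eta_k-\eta_4)
\]
has height $14-i-j-k$. Define
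\[
M:=\{\varphi\in\fg_{-1}\mid \varphi_W(V_1,V_2)=\varphi_{W_3}(V_1,V_3)=\varphi_{W_1}(V_2,V_4)=0\}.
\]
This is a $B_L$-submodule. It is cut out by the ten coordinates with indices
\begin{equation}\label{E: ten}
ijk=121,\ 122,\ 123,\ 124,\ 131,\ 132,\ 133,\ 141,\ 231,\ 241.
\end{equation}
Consequently
\[
H:=M\oplus\bigoplus_{i\geq0}\fg_i
\]
is a Hessenberg space. It contains the negative simple root spaces, and $\dim H/\fb=30+16=46$.

This is the space from the introduction. Indeed, the positive roots of $L$ have height at most four, and roots of degree at least two have height at least seven. The $\beta_{ijk}$ of height at least seven are those in \eqref{E: ten} together with $\beta_{142},\beta_{151},\beta_{232}$, which are the roots \eqref{E: roots}.

\subsection{The projection to $G/Q$}
The Levi factor $L_Q$ of $Q$ lies in $L$ and preserves $W_2$ and $W_3$. We have
\[
Q/B=L_Q/(B\cap L_Q)=\Fl(V)\times\mP(W_2),
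\]
where $\Fl(V)$ is the variety of complete flags $F_\bullet$ in $V$. For $\varphi\in\fg_{-1}$, let $C_\varphi\subseteq Q/B$ be the set of cosets $lB$, with $l\in L_Q$, such that $l^{-1}\varphi\in M$. It consists of the pairs $(F_\bullet,[w])$ satisfying
\begin{equation}\label{E: cond}
\varphi_W(F_1,F_2)=0,\qquad \varphi_{W_3}(F_1,F_3)=0,\qquad \varphi_w(F_2,F_4)=0.
\end{equation}
The restrictions of $\cL_{\varpi_1}$ and $\cL_{\varpi_2}$ to $Q/B$ are $F_1^*$ and $V/F_4$. So $\cL_{\varpi_1-\varpi_2}$ restricts to
\[
\cD:=F_1^*\otimes(V/F_4)^*.
\]

\begin{lemma}\label{L: fibre}
Let $g\in\widetilde X$, and let $\varphi(g)\in M$ be the component of degree $-1$ of $\Ad(g^{-1})s$. The fibre of $X(s,H)\to G/Q$ through $gB$, equipped with $\cL_{\varpi_1-\varpi_2}$, is isomorphic to $(C_{l\varphi(g)},\cD)$ for every $l\in L_Q$.
\end{lemma}

\begin{proof}
The group $L_Q$ preserves the grading. Hence, for $l\in L_Q$, the point $glB$ lies in $X(s,H)$ if and only if $l^{-1}\varphi(g)\in M$. The fibre is therefore $gC_{\varphi(g)}$. The claim follows because $C_{l\varphi}=lC_\varphi$ and the line bundle is $G$-equivariant.
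\end{proof}

\section{Quadruples of alternating forms}\label{s: forms}

We now determine $(C_\varphi,\cD)$ for general $\varphi$. If $\varphi:W\to\bigwedge^2V^*$ is injective, this pair depends only on the $GL(V)$-orbit of the flag
\[
\varphi(W_2)\subset\varphi(W_3)\subset\varphi(W).
\]
We begin with a normal form for the net $\varphi(W_3)$. It is classical, and underlies the description of the quintic del Pezzo threefold by commuting symmetric matrices (cf.\ \cite{SK}, \cite{IM}). We include the short proof.

Let $N=\C^3$ carry a nondegenerate symmetric bilinear form $(\,,\,)$, and identify $V$ with the space of traceless self-adjoint endomorphisms of $N$. The cross product gives an isomorphism $N\to\mathfrak{so}(N)$, $w\mapsto\widehat w$, with $\widehat ww=0$. For $v,w\in N$ and $S,T\in V$ put
\begin{gather*}
\theta_w(S,T):=\tr(\widehat w\,[S,T]),\qquad \kappa(v):=(v,\cdot\,)\,v-\tfrac13(v,v)\,\mathrm{id}\in V,\\
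Z(v):=\{T\in V\mid Tv\in\C v\}.
\end{gather*}
Since $[S,T]\in\mathfrak{so}(N)$, we have $\theta_N(S,T)=0$ if and only if $S$ and $T$ commute. The map $\kappa:\mP(N)\to\mP(V)$ is a closed embedding, being the projection of the Veronese surface from a point of rank three.

\begin{lemma}\label{L: net}
Let $v,w\in N$ and $S\in V$ be nonzero.
\begin{enumerate}
\item[a)] The kernel of $\theta_w$ is $\C\kappa(w)$.
\item[b)] The centralizer of $\kappa(v)$ in $V$ is $Z(v)$, which has dimension three. If $S$ is not of the form $\kappa(v)$, its centralizer in $V$ has dimension two.
\item[c)] The elements $\kappa(v)$ and $\kappa(w)$ commute if and only if $(v,w)=0$ or $[v]=[w]$.
\item[d)] The $GL(V)$-orbit of $\theta_N$ is dense in the Grassmannian of three-dimensional subspaces of $\bigwedge^2V^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) We have $\theta_w(S,T)=\tr([\widehat w,S]\,T)$, so the kernel of $\theta_w$ is the kernel of $\widehat w$ acting on $V$. It contains $\kappa(w)$. It is a line because $V$ is the five-dimensional irreducible module of $\mathfrak{so}(N)\cong\mathfrak{sl}_2$.

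b) A self-adjoint $T$ commutes with $\kappa(v)$ exactly when $Tv\otimes v=v\otimes Tv$, that is, when $Tv\in\C v$. These are two independent linear conditions. If $S$ has an eigenspace of dimension two, then it differs from a scalar by a self-adjoint map of rank one, so it is of the form $\kappa(v)$. Otherwise the centralizer of $S$ in $\operatorname{End}(N)$ has the basis $\mathrm{id},S,S^2$.

c) By b), the condition is $(w,v)w\in\C v$.

d) An element of $PGL(V)$ stabilizing $\theta_N$ induces an automorphism of $\mP(N)$, and by a) it permutes the points $[\kappa(w)]$ accordingly. These points form a connected set spanning $\mP(V)$, so the stabilizer embeds in $PGL(N)$. By c) its image preserves orthogonality, and so has dimension at most three. The orbit therefore has dimension at least $21$, which is the dimension of the Grassmannian.
\end{proof}

Choose coordinates $(a,b,c)$ on $N$ in which the bilinear form is $ac'+ca'-2bb'$. The linear functions on $V$ pull back under $\kappa$ to the harmonic quadrics. Thus, in suitable coordinates on $V$,
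\begin{equation}\label{E: kappa}
\kappa(a,b,c)=(a^2,\ ab,\ ac+2b^2,\ bc,\ c^2).
\end{equation}
The group $SO(N)$ acts transitively on the nondegenerate planes in $N$. By Lemma \ref{L: net} d), a general $\varphi$ can therefore be brought to the form
\begin{equation}\label{E: normal}
W_3=N,\qquad W_2=\{b=0\},\qquad \varphi|_{W_3}=\theta,\qquad \varphi_{w_4}=\psi,
\end{equation}
with $\psi\in\bigwedge^2V^*$ general. If $\varphi$ is very general, we may take $\psi$ very general.

The curves which will appear are the following. For binary forms
\[
q=q_0a^2+q_2c^2,\qquad \gamma=\gamma_0a^3+\gamma_1a^2c+\gamma_2ac^2+\gamma_3c^3,
\]
put $h:=\gamma^2-4ac\,q^2$, and let
\[
\Gamma_{q,\gamma}:=\{y^2=h(a,c)\}\subseteq\mP(1,1,3).
\]
This is a double cover $\pi:\Gamma_{q,\gamma}\to\mP^1$ with the two points
\[
p_0=(1:0:\gamma_0),\qquad p_\infty=(0:1:\gamma_3).
\]
We encode $(q,\gamma)$ in the polynomial $\Phi(\tau):=\gamma(1,\tau^2)+2\tau\,q(1,\tau^2)$. This is an arbitrary polynomial of degree at most six with no term in $\tau^3$, and
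\begin{equation}\label{E: norm}
h(1,\tau^2)=\Phi(\tau)\Phi(-\tau).
\end{equation}
For $\Phi=\tau^6+\tau+1$ the right hand side has twelve distinct roots. So for general $(q,\gamma)$ the form $h$ is squarefree, and $\Gamma_{q,\gamma}$ is a smooth curve of genus two.

\begin{prop}\label{P: curve}
There is a surjective linear map $\psi\mapsto(q,\gamma)$ with the following property. If $\varphi$ has the form \eqref{E: normal} with $\psi$ general, then there is an isomorphism $C_\varphi\cong\Gamma_{q,\gamma}$ under which
\[
\cD\cong\cO(p_0+p_\infty)\otimes\pi^*\cO(-1).
\]
\end{prop}

\begin{proof}
\emph{Step 1: the flags.} Let $(F_\bullet,[w])\in C_\varphi$. The second condition in \eqref{E: cond} says that $F_3$ centralizes $F_1$. By Lemma \ref{L: net} b),
\[
F_1=\C\kappa(v),\qquad F_3=Z(v)
\]
for a unique $[v]\in\mP(N)$. By Lemma \ref{L: net} a), the third condition says that $\kappa(w)\in F_2$ and that $F_4$ is the $\theta_w$-orthogonal of $F_2$. In particular, $\kappa(v)$ and $\kappa(w)$ commute.

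We claim that $(v,w)=0$. Otherwise $[v]=[w]$ and $(w,w)\neq0$, by Lemma \ref{L: net} c). Then $F_3/F_1$ is the plane of traceless self-adjoint endomorphisms of $w^\perp$. The commutator of two independent elements of this plane is a nonzero multiple of $\widehat w$, and $\tr(\widehat w^2)\neq0$. So $\theta_w$ is nondegenerate on $F_3/F_1$. This contradicts $\theta_w(F_2,F_3)=0$.

We thus have a morphism from $C_\varphi$ to
\[
\Gamma:=\{([v],[w])\in\mP(N)\times\mP(W_2)\mid (v,w)=0,\ \psi(\kappa(v),\kappa(w))=0\}.
\]
Over a point of $\Gamma$ with $[v]\neq[w]$ we must have $F_2=\langle\kappa(v),\kappa(w)\rangle$. With this choice the four subspaces are nested, because $\kappa(w)\in Z(v)$ and $\theta_w(\kappa(v),Z(v))=0$, and they satisfy \eqref{E: cond}. So such a point has exactly one preimage.

There are two points of $\Gamma$ with $[v]=[w]$, given by the isotropic lines in $W_2$. For general $\psi$ we have $\psi(\kappa(w),Z(w))\neq0$ at both of them. Then $F_2$ is determined by $\psi(F_1,F_2)=0$, so each has at most one preimage.

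\emph{Step 2: the equation.} Write $w=(a,0,-c)$. The vectors orthogonal to $w$ are $v=(ra,b,rc)$ with $r,b\in\C$. By \eqref{E: kappa},
\begin{equation}\label{E: rows}
\begin{aligned}
\kappa(w)&=(a^2,\ 0,\ -ac,\ 0,\ c^2),\\
\kappa(v)-r^2\kappa(w)&=(0,\ rab,\ 2(b^2+r^2ac),\ rbc,\ 0).
\end{aligned}
\end{equation}
Up to constants and repetitions, the nonzero $2\times2$ minors of these two rows are
\[
a^2(b^2+r^2ac),\quad c^2(b^2+r^2ac),\quad a^3rb,\quad a^2c\,rb,\quad ac^2rb,\quad c^3rb.
\]
Hence $\Gamma$ is given, in the $\mP^1$-bundle over $\mP(W_2)$ with fibre coordinates $(r:b)$, by
\begin{equation}\label{E: quadric}
q(a,c)\,(b^2+r^2ac)+\gamma(a,c)\,rb=0,
\end{equation}
where $\psi\mapsto(q,\gamma)$ is linear and surjective.

The discriminant of \eqref{E: quadric} with respect to $(r,b)$ is $h$, which is squarefree for general $\psi$. So $\Gamma$ is a smooth irreducible double cover of $\mP(W_2)$, and $y=2qb/r+\gamma$ identifies it with $\Gamma_{q,\gamma}$. The points with $[v]=[w]$ are given by $b=ac=0$, and they correspond to $p_0$ and $p_\infty$. By Step 1, the proper morphism $C_\varphi\to\Gamma$ is injective with dense image, hence bijective. As $\Gamma$ is smooth and $C_\varphi$ is reduced, it is an isomorphism.

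\emph{Step 3: the line bundle.} Since $\theta_w(F_1,F_4)=0$, the pairing of $F_1$ with $V/F_4$ by $\theta_w$ defines a section $\sigma$ of $\cD\otimes\pi^*\cO(1)$ on $C_\varphi$. It vanishes exactly where $F_1$ is the kernel of $\theta_w$, that is, at $p_0$ and $p_\infty$. We must show that both zeros are simple.

Near $p_0$ put $a=r=1$. Since $q_0\neq0$, equation \eqref{E: quadric} shows that $b$ is a local parameter and that $c/b$ is regular. By \eqref{E: rows},
\[
\kappa(v)=\kappa(w)+bT,\qquad T=(0,\ 1,\ 2(b+c/b),\ c,\ 0).
\]
The vectors $\kappa(w)$ and $T$ are independent, so they span $F_2$ near $p_0$. Hence $\theta_w(T,\cdot\,)$ is a local generator of $(V/F_4)^*$. Now $\theta_w(\kappa(v),\cdot\,)=b\,\theta_w(T,\cdot\,)$, so $\sigma$ has a simple zero at $p_0$. Exchanging $a$ and $c$, and using $q_2\neq0$, gives the same at $p_\infty$.
\end{proof}

\begin{prop}\label{P: torsion}
For very general $(q,\gamma)$, the line bundle $\cO(p_0+p_\infty)\otimes\pi^*\cO(-1)$ has infinite order in $\Pic^0(\Gamma_{q,\gamma})$.
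\end{prop}

\begin{proof}
Let $\Omega\subseteq\C^6$ be the open set of pairs $(q,\gamma)$ such that $\gamma_0\gamma_3\neq0$ and $h$ is not a square. Over $\Omega$ the curves $\Gamma_{q,\gamma}$ form a flat family of integral projective curves, and $p_0,p_\infty$ are sections through the smooth locus. A line bundle of degree zero on an integral projective curve is trivial if and only if it has a nonzero section. By semicontinuity, the locus in $\Omega$ where the $n$-th power of our bundle is trivial is therefore closed, for every $n\geq1$. So it suffices to find one point of $\Omega$ at which the order is infinite.

Take $\Phi=(\tau^2-6\tau-6)^3$. Its coefficient of $\tau^3$ is $(-6)^3+6\cdot(-6)^2=0$, as required. We have $\gamma_0=-216$ and $\gamma_3=1$, and \eqref{E: norm} gives
\[
h(1,x)=(x^2-48x+36)^3.
\]
This is a point of $\Omega$. The corresponding curve is rational, and its singularities are two ordinary cusps. Its group $\Pic^0$ is thus the additive group $\C^2$, which has no torsion.

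It remains to see that the bundle is not trivial. Since $\pi_*\cO=\cO\oplus\cO(-3)$, every effective divisor of $\pi^*\cO(1)$ is a fibre of $\pi$. But $\pi(p_0)\neq\pi(p_\infty)$.
\end{proof}

Together the two propositions give the result of this section.

\begin{thm}\label{T: curve}
For general $\varphi\in\fg_{-1}$, the variety $C_\varphi$ is a smooth irreducible curve of genus two on which $\cD$ has degree zero. For very general $\varphi$, the bundle $\cD|_{C_\varphi}$ has infinite order. \qed
\end{thm}

\begin{rem}
Subvarieties of flag varieties defined by a vector in a representation and a Borel-stable subspace were used by De Concini, Lusztig and Procesi (\cite{DLP}) in the prehomogeneous case. For representations coming from periodic gradings, curves of positive genus are known to occur among them (cf.\ \cite{OY}). In our situation $\fg_{-1}$ is prehomogeneous under $L$, and the moduli of $C_\varphi$ arise on passing to the smaller group $L_Q$.
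\end{rem}

\section{Cox rings of Hessenberg varieties and Springer fibres}\label{s: appl}

\subsection{Effective cones and Okounkov bodies}
Let $s\in\fg$ be regular, and put $X=X(s,H)$.

\begin{proof}[Proof of Theorem \ref{T: fib}]
By Lemma \ref{L: dominant}, the map $\widetilde X\to M$, $g\mapsto\varphi(g)$, is dominant. By Theorem \ref{T: curve}, $C_\varphi$ is nonempty for general $\varphi$, so $L_Q\cdot M$ is dense in $\fg_{-1}$. Thus the irreducible variety $L_Q\times\widetilde X$ dominates $\fg_{-1}$ via $(l,g)\mapsto l\varphi(g)$. It also dominates $Y$ via $(l,g)\mapsto gQ$.

Hence a general point of $Y$ is the image of a pair $(l,g)$ for which $l\varphi(g)$ is general, and the same holds for very general points. Lemma \ref{L: fibre} and Theorem \ref{T: curve} now give the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T: main}]
We saw in Section \ref{s: hess} that $X$ is irreducible and rational of dimension $46$. Let $\Lambda$ be the weight lattice, and put
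\[
\Theta=\cL_{\varpi_1+\dots+\varpi_8},\qquad A=\cL_{\varpi_5+\varpi_6+\varpi_7},\qquad D=\cL_{\varpi_1-\varpi_2}.
\]
Then $\Theta$ is ample, and $A$ is the pullback of an ample bundle on $G/Q$. By Theorem \ref{T: fib}, both parts of Proposition \ref{P: crit} apply to $X\to Y$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C: ok}]
The global Okounkov body of an admissible flag is a closed convex cone in $\R^{46}\times N^1(X)_\R$. Its projection to $N^1(X)_\R$ contains the big cone and is contained in $\Eff(X)$ (\cite[Section 4]{LM}). If the body were polyhedral, then its projection would be polyhedral, hence closed, hence equal to $\Eff(X)$. This contradicts Theorem \ref{T: main}.
\end{proof}

\begin{rem}
If $s$ is regular semisimple, then $X$ is smooth, and $K_X\cdot C=2$ for a general fibre $C$ of $X\to Y$. These curves cover a dense subset of $X$, so $-K_X$ is not pseudo-effective. In particular, the anticanonical boundary which \cite{BHL} provides for Lusztig varieties has no counterpart on $X$.
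\end{rem}

\subsection{Springer fibres}
Let $P^-$ be the parabolic subgroup with Lie algebra $\bigoplus_{i\leq0}\fg_i$, and put $\fn^-:=\bigoplus_{i<0}\fg_i$. The weighted Dynkin diagram of the orbit $E_8(a_7)$ has label $2$ at $\alpha_5$ and label $0$ elsewhere. This orbit therefore contains an element $e\in\fg_{-1}$ such that $L\cdot e$ is open in $\fg_{-1}$ and $P^-\cdot e$ is open in $\fn^-$. The centralizer of $e$ has dimension $\dim\fg_0=40$ (see \cite{CM} for these facts). So the Springer fibre $\cB_e$, the variety of Borel subalgebras containing $e$, has dimension $\frac12(40-8)=16$. Note that also $\dim L/B_L=16$. Following \cite{DLP}, we intersect $\cB_e$ with a $P^-$-orbit.

\begin{proof}[Proof of Theorem \ref{T: springer}]
Consider
\[
X_e:=\{lB_L\in L/B_L\mid l^{-1}e\in M\}\subseteq\Fl(V)\times\Fl(W).
\]
It is the fibre over $e$ of the $L$-equivariant map $L\times^{B_L}M\to\fg_{-1}$, so it is smooth. The fibres of its projection to the partial flag variety $\Fl(2,3;W)$ are isomorphic to the varieties $C_{l^{-1}e}$, $l\in L$. As $L\cdot e$ is dense, Theorem \ref{T: curve} describes the general and very general fibres. In particular, exactly one connected component $X_0$ of $X_e$ dominates $\Fl(2,3;W)$. By Proposition \ref{P: crit} (i), with $\Lambda=\Pic(L/B_L)$, the ring $R(X_0,\Lambda)$ is not finitely generated.

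We next find a Borel subgroup $B'\supseteq B_L$ of $G$ with $\fb'\cap\fg_{-1}=M$. Put
\[
(x_1,\dots,x_5)=(0,10,30,40,60),\qquad (y_1,\dots,y_4)=(0,20,22,30).
\]
There is a linear function on the root lattice with value $x_i+x_j+y_k-55$ at $-\beta_{ijk}$ for all $i,j,k$. It is positive on the simple roots of $L$. Its value at $-\beta_{ijk}$ is negative for the triples \eqref{E: ten} and positive for all others. A small generic perturbation of this function defines the required $B'$.

Let $\cA:=\cB_e\cap(P^-\cdot\fb')$. This is the fibre over $e$ of the $P^-$-equivariant map
\[
P^-\times^{P^-\cap B'}(\fn^-\cap\fb')\longrightarrow\fn^-.
\]
The source is smooth of dimension $\dim L/B_L+\dim\fn^-$, and the orbit of $e$ is open. Hence $\cA$ is smooth of pure dimension $16$. Since $\fb'$ is a graded subspace of $\fg$, the projection $P^-/(P^-\cap B')\to L/B_L$ maps $\cA$ to $X_e$. The resulting morphism $\cA\to X_e$ has the section $lB_L\mapsto l\cdot\fb'$. So the connected component $\cA_0$ of $\cA$ containing $X_0$ admits a retraction $\rho:\cA_0\to X_0$.

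The closure of $\cA_0$ has dimension $16$, so it is an irreducible component of $\cB_e$. Let $Z$ be its normalization, which contains $\cA_0$ as an open subset. Choose divisors on $\cA_0$ representing the pullbacks under $\rho$ of a basis of $\Lambda$. Let $\Lambda'$ be the free abelian group on their closures in $Z$ and on the prime divisors contained in $Z\setminus\cA_0$. Every section over $\cA_0$ extends to $Z$ with poles along these prime divisors. Restriction therefore gives surjective ring homomorphisms
\[
R(Z,\Lambda')\longrightarrow\bigoplus_{E\in\Lambda}H^0(\cA_0,\rho^*E)\longrightarrow R(X_0,\Lambda).
\]
It follows that $R(Z,\Lambda')$ is not finitely generated, so $Z$ does not have a finitely generated Cox ring.
\end{proof}

\end{document}
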